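\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\val}{\operatorname{val}}

\title{On the weight of directed paths in Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'as and Scott conjectured that every Eulerian digraph with $n$ vertices and total arc weight $W$ has a directed cycle of weight $\Omega(W/n)$. We solve the corresponding problem for paths exactly: there is always a directed path of weight at least $W/n$, and one can be found in polynomial time. This follows from a general decomposition theorem: if every vertex absorbs at least as much of a flow as any one of its incoming arcs carries, then the flow splits into paths, with no cycles left over. We also deduce a sharp extension to all strongly connected digraphs, which strengthens the Bollob\'as--Scott theorem on heavy paths, and a fractional directed analogue of Lov\'asz's path decomposition theorem. For cycles we obtain the optimal bound $W/(n-1)$ only when some vertex has full degree.
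\end{abstract}

\section{Introduction}

The Erd\H{o}s--Gallai theorems \cite{EG} on long paths and cycles have exact weighted versions. Frieze, McDiarmid and Reed \cite{FMR} proved that every $n$-vertex graph $G$ with non-negative edge weights $w$ has a path of weight at least $2w(G)/n$. Bondy and Fan \cite{BF} proved that it has a cycle of weight at least $2w(G)/(n-1)$ if it is $2$-edge-connected.

Nothing similar holds for arbitrary digraphs, as one sees by directing a complete bipartite graph from one side to the other. Bollob\'as and Scott \cite{BS} showed that if the arcs leaving each vertex have total weight at least $1$, then some path has weight at least $1$. For a bound in terms of the total weight, they proposed assuming that the digraph is \emph{Eulerian}, meaning that $d^+(v)=d^-(v)$ for all $v$.

\begin{conjecture}[Bollob\'as and Scott]\label{conj}
There is $c>0$ such that every Eulerian digraph $D$ with $n$ vertices, at least one arc and non-negative arc weights $w$ has a cycle of weight at least $c\,w(D)/n$.
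\end{conjecture}

For unit weights and average degree $d$, Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} found cycles of length $\Omega(\sqrt d)$. Longer paths were found by Janzer, Sudakov and Tomon \cite{JST} and by Knierim, Larcher and Martinsson \cite{KLM}. Knierim, Larcher, Martinsson and Noever \cite{KLMN} proved the conjecture up to a logarithmic factor, and a proof of the conjecture itself appears in the recent preprint \cite{New}.

Here we determine the exact bound for paths, obtaining the directed form of the Frieze--McDiarmid--Reed theorem.

\begin{theorem}\label{euler}
Every Eulerian digraph $D$ with $n$ vertices and arc weights $w$ has a path of weight at least $w(D)/n$. For unit weights there is a strictly heavier path unless $D$ is a disjoint union of complete digraphs of the same order.
\end{theorem}

Replacing each edge of a graph by two opposite arcs recovers the result of \cite{FMR}. Theorem \ref{euler} cannot be obtained by opening up a heavy cycle. Indeed, the complete digraph shows that no bound for cycles can exceed $w(D)/(n-1)$, and deleting an arc from a cycle of that weight guarantees $w(D)/n$ only if the cycle is Hamiltonian. We do not claim the unit-weight inequality as new: to our knowledge it is contained in the Erd\H{o}s--S\'os theorem for Eulerian digraphs of Mubayi and Verstra\"ete \cite{MV}.

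Our main result concerns flows. A \emph{flow} in $D$ is a triple of non-negative functions $(f,a,b)$, where $f$ is defined on arcs and the \emph{supply} $a$ and \emph{demand} $b$ are defined on vertices, such that
\[
a(v)+\sum_{u\in N^-(v)}f(uv)=b(v)+\sum_{u\in N^+(v)}f(vu)\qquad\text{for every }v.
\]
A \emph{path decomposition} of the flow assigns a mass $y_P\ge0$ to each path $P$ so that the paths using an arc $e$ have total mass $f(e)$, those starting at $v$ have total mass $a(v)$, and those ending at $v$ have total mass $b(v)$. Every flow decomposes into paths and cycles. The following local condition makes the cycles unnecessary.

\begin{theorem}\label{flow}
If a flow $(f,a,b)$ satisfies $f(uv)\le b(v)$ for every arc $uv$, then it has a path decomposition. The same holds if $f(uv)\le a(u)$ for every arc $uv$.
\end{theorem}

This gives a bound for every strongly connected digraph $D$. Consider the continuous-time random walk that follows each arc out of its current vertex at rate $1$. Its stationary distribution is the unique probability vector $\pi$ with
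\begin{equation}\label{stat}
d^+(v)\pi(v)=\sum_{u\in N^-(v)}\pi(u)\qquad\text{for every }v.
\end{equation}
Write $w^+(v)$ for the total weight of the arcs leaving $v$, and let $\rho(D,w)=\sum_v\pi(v)w^+(v)$.

\begin{theorem}\label{markov}
Every strongly connected digraph $D$ with arc weights $w$ has a path of weight at least $\rho(D,w)$.
\end{theorem}

Thus the minimum out-weight in the theorem of Bollob\'as and Scott can be replaced by an average. The new bound can be tight when it is far larger than the minimum, and it does not hold for cycles with any constant factor.

\begin{proposition}\label{example}
For every $k\ge1$ and $\varepsilon>0$ there is a strongly connected digraph $D$ with minimum out-degree $k$ and $\rho(D,1)\ge\frac{k(k+3)}2-\varepsilon$, in which all paths have length at most $\frac{k(k+3)}2$ and all cycles have length at most $k+1$.
\end{proposition}

We record two further consequences of Theorem \ref{flow}. Lov\'asz \cite{Lov} proved that a graph with all degrees odd decomposes into paths, exactly one ending at each vertex. Li \cite{Li} proved a double cover version for all graphs. Part (i) below is a fractional counterpart for digraphs. Part (ii) gives the optimal form of Conjecture \ref{conj} in a special case; we do not prove that form in general.

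\begin{corollary}\label{cor}
Let $D$ be a digraph with $n\ge2$ vertices.
\begin{enumerate}
\item[(i)] One can give masses to the paths of $D$ so that each arc is covered with mass exactly $1$ and the paths starting at each vertex $v$ have total mass $\max\{1,d^+(v)-d^-(v)\}$.
\item[(ii)] If $D$ is Eulerian and has a vertex of out-degree $n-1$, then for any arc weights $w$ it has a cycle of weight at least $w(D)/(n-1)$.
\end{enumerate}
\end{corollary}

\subsection{Notation}

Digraphs are finite and non-empty, with no loops or parallel arcs. Opposite arcs are allowed and form a cycle of length $2$. We write $V$ and $A$ for the vertex and arc sets of $D$, and $N^\pm(v)$ and $d^\pm(v)$ for neighbourhoods and degrees.

Paths and cycles are directed and repeat no vertex. A single vertex counts as a path. The first and last vertices of a path $P$ are $s(P)$ and $t(P)$. Arc weights are arbitrary real numbers unless stated otherwise, and $w(H)$ is the total weight of the arcs of a subdigraph $H$. For a real number $r$ we let $[r]_+=\max\{r,0\}$ and $[r]_-=\max\{-r,0\}$, so that $r=[r]_+-[r]_-$.

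\section{Constructions}

The complete digraph on $n\ge2$ vertices with unit weights gives equality in Theorem \ref{euler} and Corollary \ref{cor}(ii). It also shows that the hypothesis of Theorem \ref{flow} cannot be relaxed by any factor. Take $f\equiv1$ and $a\equiv b\equiv\theta$, where $0<\theta<1$. Paths of total mass $\theta n$ cover arcs with total mass at most $\theta n(n-1)<|A|$, so this flow has no path decomposition.

For Proposition \ref{example} we use out-trees with arcs back to ancestors, a type of example also used for heavy cycles in \cite{BS}.

\begin{proof}[Proof of Proposition \ref{example}]
For $B\ge k$, take the complete $B$-ary tree of depth $k$, directed away from its root, and add an arc from each leaf to each of its $k$ ancestors. The resulting digraph $D$ is strongly connected and has minimum out-degree $k$.

Deleting the added arcs from a path splits it into descending segments. Suppose a segment runs from depth $i$ to a leaf. It contains all ancestors of that leaf at depth at least $i$, so the next segment starts at a depth less than $i$. Hence the path has at most $\sum_{i=0}^k(k-i+1)=\frac{k(k+3)}2+1$ vertices. In a cycle with two or more segments, the starting depths would similarly decrease all the way round, which is impossible. So every cycle has one segment, and hence at most $k+1$ vertices.

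Let $m_i$ be the total value of $\pi$ at depth $i$, and put $m_{-1}=0$. Summing \eqref{stat} over depth $i<k$ gives $Bm_i=Bm_{i-1}+m_k$, so $Bm_i=(i+1)m_k$. Therefore
\[
\rho(D,1)=\frac{km_k+\sum_{i<k}Bm_i}{m_k+\sum_{i<k}m_i}=\frac{k(k+3)/2}{1+k(k+1)/(2B)},
\]
and it suffices to take $B$ large.
\end{proof}

\section{The key lemma}

In this section we state a dual form of Theorem \ref{flow} and deduce our results from it. Fix arc weights $w$ and functions $\alpha,\beta:V\to\mathbb R$. The \emph{value} of a path $P$ is
\[
\val(P)=\alpha(s(P))+w(P)+\beta(t(P)).
\]
We use the standard reweighting by a potential $h:V\to\mathbb R$, namely
\[
w_h(uv)=w(uv)+h(u)-h(v),\qquad \alpha_h=\alpha-h,\qquad \beta_h=\beta+h.
\]
Replacing $(w,\alpha,\beta)$ by $(w_h,\alpha_h,\beta_h)$ does not change the value of any path.

Suppose that for each vertex $x$ we are given a random path $R_x$ ending at $x$. Define
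\[
\psi_x(h)=\mathbb E\Big[\alpha_h(s(R_x))-\sum_{e\in A(R_x)}[w_h(e)]_-\Big]+\sum_{u\in N^-(x)}[w_h(ux)]_+\;+\;\beta_h(x).
\]

\begin{lemma}\label{key}
There is a potential $h$ such that $\psi_x(h)\le\max_P\val(P)$ for every $x\in V$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{flow}]
Reversing all arcs and exchanging $a$ with $b$ turns one hypothesis into the other, so we assume $f(uv)\le b(v)$ for all arcs $uv$. If there is no path decomposition, then Farkas' lemma gives real functions $w,\alpha,\beta$ such that $\val(P)\le0$ for every path $P$, while
\[
T:=\sum_{e\in A}f(e)w(e)+\sum_{v\in V}\big(a(v)\alpha(v)+b(v)\beta(v)\big)>0.
\]
By the conservation law defining a flow, $T$ is unchanged when $(w,\alpha,\beta)$ is replaced by $(w_h,\alpha_h,\beta_h)$.

Add a new vertex $z$, with arcs $zv$ carrying $a(v)$ and arcs $vz$ carrying $b(v)$. This gives a circulation, which is a non-negative combination of cycles. Discard the cycles avoiding $z$, and delete $z$ from the others. We obtain masses $q_P\ge0$ on the paths of $D$ such that for all vertices $v$ and arcs $e$,
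\[
\sum_{P:\,s(P)=v}q_P=a(v),\qquad\sum_{P:\,t(P)=v}q_P=b(v),\qquad\sum_{P:\,e\in A(P)}q_P\le f(e).
\]
If $b(x)>0$, let $R_x$ equal each path $P$ ending at $x$ with probability $q_P/b(x)$. If $b(x)=0$, let $R_x$ be the one-vertex path $x$.

Lemma \ref{key} gives $h$ with $\psi_x(h)\le0$ for all $x$. Using the properties of $q$, and then $b(x)\ge f(ux)$, we get
\begin{align*}
0\ge\sum_xb(x)\psi_x(h)
&\ge\sum_v\big(a(v)\alpha_h(v)+b(v)\beta_h(v)\big)-\sum_{e\in A}f(e)[w_h(e)]_-+\sum_{ux\in A}b(x)[w_h(ux)]_+\\
&\ge\sum_v\big(a(v)\alpha_h(v)+b(v)\beta_h(v)\big)+\sum_{e\in A}f(e)w_h(e)=T,
\end{align*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euler}]
As $D$ is Eulerian, $f\equiv1$ and $a\equiv b\equiv1$ define a flow. Theorem \ref{flow} gives a path decomposition $y$. It satisfies $\sum_Py_P=n$ and $\sum_Py_Pw(P)=w(D)$, so some path has weight at least $w(D)/n$.

Now take unit weights, and suppose that no path is longer than $\ell=|A|/n$. We may assume $\ell>0$. Every path of positive mass has length exactly $\ell$, so each vertex $v$ ends a longest path $P_v$. All out-neighbours of $v$ lie on $P_v$, so $d^+(v)\le\ell$. Since the average out-degree is $\ell$, equality holds for all $v$.

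In particular, $v$ sends an arc to $s(P_v)$, so $V(P_v)$ spans a cycle. An arc entering or leaving $V(P_v)$ would then give a longer path. Hence $V(P_v)$ is a component with $\ell+1$ vertices and all out-degrees $\ell$, that is, a complete digraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markov}]
By \eqref{stat}, setting $f(uv)=\pi(u)$ and $a=b=\pi$ defines a flow, and it satisfies $f(uv)\le a(u)$. Its path decomposition has total mass $1$, and $\sum_Py_Pw(P)=\sum_{uv\in A}\pi(u)w(uv)=\rho(D,w)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), apply the second form of Theorem \ref{flow} with $f\equiv1$, $a=\max\{1,d^+-d^-\}$ and $b=a-d^++d^-$.

For (ii), let $z$ have out-degree $n-1$. It also has in-degree $n-1$, so $D-z$ is Eulerian. Decompose the flow $f\equiv1$, $a\equiv b\equiv1$ in $D-z$ into paths, and close each path into a cycle through $z$. These cycles have total mass $n-1$ and cover each arc of $D$ with mass exactly $1$, so one of them has weight at least $w(D)/(n-1)$.
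\end{proof}

\section{Proof of the key lemma}\label{sec:proof}

We first choose $h$ by a fixed point argument, and then find a path of value at least $\max_x\psi_x(h)$ by a greedy search.

\begin{claim}\label{fixed}
There are a potential $h$ and a non-empty set $U\subseteq V$ such that
\begin{enumerate}
\item[(a)] $\psi_x(h)=\max_{v\in V}\psi_v(h)$ for every $x\in U$, and
\item[(b)] $w_h(ux)<0$ for every arc $ux$ with $u\notin U$ and $x\in U$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $n=|V|$, choose $\omega>0$ with $|w(e)|\le\omega$ for all arcs $e$, and let
\[
\Delta=\Big\{h\in\mathbb R^V:\ h\ge0,\ \sum_vh(v)=n^2\omega\Big\}.
\]
Let $p$ be the nearest-point projection onto this simplex. The map $\psi=(\psi_x)_{x\in V}$ is continuous, so Brouwer's theorem gives $h\in\Delta$ with $h=p(h+\psi(h))$. This means that $\langle\psi(h),g-h\rangle\le0$ for every $g\in\Delta$. Taking $g$ to be obtained from $h$ by moving mass from $x$ to $v$, we see that $\psi_x(h)\ge\psi_v(h)$ for all $v$ whenever $h(x)>0$.

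If $h$ is positive everywhere, take $U=V$. Otherwise the values of $h$ range from $0$ to at least $n\omega$, so two consecutive values differ by more than $\omega$. Let $U$ consist of the vertices above this gap. Then $h>0$ on $U$, which gives (a). An arc $ux$ entering $U$ has $h(x)-h(u)>\omega\ge w(ux)$, which gives (b).
\end{proof}

Fix such $h$ and $U$. The following search is a version, with labels, of the contraction of a heaviest arc used by Bollob\'as and Scott \cite{BS}. Initially no vertex is selected, and each vertex $v$ has label $\alpha_h(v)$. While unselected vertices remain, we repeat two steps.
\begin{enumerate}
\item Select an unselected vertex $u$ with the largest label. Its label is now final, and we denote it by $\lambda(u)$.
\item For each unselected $v\in N^+(u)$, replace the label of $v$ by $\lambda(u)+w_h(uv)$ if this is larger.
\end{enumerate}
Write $u\prec v$ if $u$ is selected before $v$.

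By induction, the label of an unselected vertex $v$ always equals $\alpha_h(s(P))+w_h(P)$ for some path $P$ ending at $v$ whose other vertices have all been selected. Indeed, step 2 appends $v$ to a path of selected vertices, so no vertex is repeated. Hence every vertex $x$ ends a path $P_x$ with
\begin{equation}\label{value}
\val(P_x)=\lambda(x)+\beta_h(x).
\end{equation}

As weights may be negative, the final labels need not increase along $\prec$. The next claim limits how far they can fall. For a path $R$, put
\[
\mu(R)=\alpha_h(s(R))-\sum_{e\in A(R)}[w_h(e)]_-.
\]

\begin{claim}\label{floor}
If $R$ is a path ending at $x$, then $\lambda(u)\ge\mu(R)$ for every $u\preceq x$.
\end{claim}

\begin{proof}
We use induction on the length of $R$. If $R$ is the single vertex $x$, then $x$ has label at least $\alpha_h(x)=\mu(R)$ throughout, and the claim follows from the rule in step 1.

Otherwise, let $R'=R-x$ and let $x'$ be its last vertex. For $u\preceq x'$, induction gives $\lambda(u)\ge\mu(R')\ge\mu(R)$. If $x'\prec u\preceq x$, then $x$ is available at the moment $u$ is chosen, and its label is at least
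\[
\lambda(x')+w_h(x'x)\ge\mu(R')-[w_h(x'x)]_-=\mu(R).
\]
So again $\lambda(u)\ge\mu(R)$.
\end{proof}

\begin{claim}\label{collect}
If $R$ is a path ending at $x$, then
\[
\lambda(x)\ge\mu(R)+\sum_{u\in N^-(x),\ u\prec x}[w_h(ux)]_+.
\]
\end{claim}

\begin{proof}
Until $x$ is selected, let $L$ denote the maximum of $\mu(R)$ and the current label of $x$. Initially $L\ge\mu(R)$, and $L$ never decreases.

Suppose an in-neighbour $u\prec x$ is being selected. Then $\lambda(u)$ is at least the current label of $x$ by step 1, and at least $\mu(R)$ by Claim \ref{floor}. Thus $\lambda(u)\ge L$, and after step 2 the label of $x$ is at least the old value of $L$ plus $w_h(ux)$. So $L$ increases by at least $[w_h(ux)]_+$ in this round.

Finally, $\lambda(x)\ge\mu(R)$ by Claim \ref{floor}, so the last value of $L$ is $\lambda(x)$. Adding up the increases proves the claim.
\end{proof}

Now let $x$ be the last vertex of $U$ to be selected. By Claim \ref{fixed}(b), every $u\in N^-(x)$ with $w_h(ux)>0$ lies in $U$, and so precedes $x$. The sum in Claim \ref{collect} may therefore be taken over all of $N^-(x)$. Apply that claim to each outcome of $R_x$ and take expectations. With \eqref{value} and Claim \ref{fixed}(a), this gives
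\[
\val(P_x)\ge\mathbb E[\mu(R_x)]+\sum_{u\in N^-(x)}[w_h(ux)]_++\beta_h(x)=\psi_x(h)=\max_{v\in V}\psi_v(h),
\]
which proves Lemma \ref{key}.\qed

\section{Finding heavy paths efficiently}

For the paths in Theorems \ref{euler} and \ref{markov}, a linear system can replace the fixed point argument.

\begin{proposition}
For rational weights, a path of weight at least $\rho(D,w)$ in a strongly connected digraph, or at least $w(D)/n$ in an Eulerian digraph, can be found in polynomial time.
\end{proposition}

\begin{proof}
Let $D$ be strongly connected, and compute $\pi$ and $\rho=\rho(D,w)$ from \eqref{stat}. Define a linear map by $(\mathcal Lh)(x)=\sum_{v\in N^+(x)}(h(x)-h(v))$. If $\mathcal Lh=0$, then no arc leaves the set where $h$ is largest, so $h$ is constant. Hence $\mathcal L$ has rank $n-1$. By \eqref{stat} its image is orthogonal to $\pi$, so the image equals $\pi^\perp$. We can therefore solve $\mathcal Lh=w^+-\rho$, that is,
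\[
\sum_{v\in N^+(x)}\big(w(xv)+h(v)-h(x)\big)=\rho\qquad\text{for every }x.
\]

Reverse all arcs, keeping their weights. The displayed equation now says that the values of $w_h$ on the arcs entering any vertex sum to $\rho$. Run the search of Section \ref{sec:proof} with this $h$ and with $\alpha=\beta=0$, and let $x$ be the last vertex selected. Equation \eqref{value} and Claims \ref{floor} and \ref{collect} hold for every potential. Taking $R$ to be the one-vertex path $x$, we get
\[
w(P_x)=\lambda(x)+h(x)\ge-h(x)+\rho+h(x)=\rho.
\]
The reverse of $P_x$ is the required path.

In an Eulerian digraph each component $H$ is strongly connected and has uniform $\pi$, so $\rho(H,w)=w(H)/|V(H)|$. It suffices to use a component for which this ratio is largest.
\end{proof}

\section{Concluding remarks}

We expect that the vertex of full degree in Corollary \ref{cor}(ii) is unnecessary, but we have not been able to prove this.

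\begin{conjecture}
Every Eulerian digraph $D$ with $n$ vertices, at least one arc and non-negative arc weights $w$ has a cycle of weight at least $w(D)/(n-1)$.
\end{conjecture}

The obstacle is that our search may use up every route from the end of a path back to its start. Proposition \ref{example} shows that a proof cannot go through a cycle version of Theorem \ref{markov}.

\end{document}
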